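\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sloc}{\Sigma_{\rm loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Finite-Volume Criteria for Anderson Localization\\
from Typical Values of the Green Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The finite-volume criteria of Aizenman, Schenker, Friedrich and Hundertmark require a fractional moment of the Green function to be small, and hence require exceptional samples to be polynomially rare. We show that no such control of exceptional samples is needed. Suppose that in one periodic box of large side $L$ a single entry of the Green function falls below $\exp(-C(\log L)^7)$ with probability $1/2$, or merely with probability $L^{-q}$. Then the fractional moments decay exponentially. The result holds in every dimension, for H\"older continuous distributions with some finite positive moment. It follows from a comparison of mean and typical values which is valid on every graph of bounded degree: in a system of at most $N$ sites, an entry which exceeds $1/N$ with probability $1/N$ exceeds $\exp(-C(\log N)^7)$ with probability $1-1/N$. As a consequence, at a mobility edge the Green function obeys a quasi-polynomial lower bound in almost every sample.
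\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The Green function of a disordered system fluctuates strongly, and its averages may be governed by rare samples. Decay in the mean and decay in a typical sample are therefore different notions of localization. The first has the stronger consequences, while the second is what a numerical computation sees. This paper shows that a weak form of the second implies the first.

Our main example is the operator
\begin{equation}\label{H}
H=T+V\qquad\text{on }\ell^2(\Z^d),
\end{equation}
where $T$ is the nearest-neighbor adjacency matrix and the $V(x)$ are independent and identically distributed. The disorder strength is absorbed in $V$. We write $G_\Omega(x,y;z)$ for the Green function of the restriction of $H$ to $\ell^2(\Omega)$, and $|x|$ for the maximum norm. Let $\Sloc$ be the open set of energies having a neighborhood $I$ such that
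\begin{equation}\label{FM}
\E\,|G(x,y;E+i\eta)|^s\le Ae^{-\mu|x-y|}\qquad(E\in I,\ \eta\ne0)
\end{equation}
for some $s\in(0,1)$, $\mu>0$ and $A<\infty$. This condition originates with Aizenman and Molchanov \cite{AM}. Under suitable regularity of the distribution it yields exponentially localized eigenfunctions, dynamical localization and Poisson level statistics \cite{ASFH,AW,Mi}.

The closest earlier work is that of Aizenman, Schenker, Friedrich and Hundertmark \cite{ASFH}, who showed that (\ref{FM}) can be tested in one finite box. Later versions appear in \cite{AENSS} and \cite[Ch.~11]{AW}. The test of \cite{ASFH} sums fractional moments over the boundary and multiplies the sum by at least one more surface factor. To pass it at scale $L$, an entry from the center to the boundary may be of order one only with probability $O(L^{-2(d-1)})$, on average over the boundary.

The multiscale analysis \cite{FS} also needs control of rare sites. In the bootstrap version of Germinet and Klein \cite{GK1}, a power-law bound must hold with probability above $1-841^{-d}$ \emph{simultaneously for all} sources in the middle third of the box. The characterizations in \cite{GK2,GK3} again concern averages. These results leave open the possibility that the Green function decays very fast from almost every site, while a sparse set of sites spoils (\ref{FM}).

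Here we exclude that possibility, down to quasi-polynomial rates of decay. Our criteria may fail in nearly all samples, and in a periodic box they involve only one matrix element.

\subsection{The criteria}

We assume that for some $\tau\in(0,1]$ and $D<\infty$, and all $a\in\R$ and $t>0$,
\begin{equation}\label{R}
\P(|V(x)-a|\le t)\le Dt^{\tau},\qquad \P(|V(x)|\ge t)\le Dt^{-\tau}.
\end{equation}
The first inequality is condition $R_1(\tau)$ of \cite{ASFH}. The second holds, after decreasing $\tau$, whenever $V(x)$ has a finite positive moment. The decoupling condition $R_2$ of \cite{ASFH} is not used.

Let $\Lambda_L=\{|x|\le L\}$ and $\partial\Lambda_L=\{|x|=L\}$. To allow for boundary states we use, as in \cite{ASFH},
\[
\dist_\Omega(x,y)=\min\{\dist(x,y),\ \dist(x,\Omega^c)+\dist(y,\Omega^c)\},
\]
where on $\Z^d$ we take $\dist(x,y)=|x-y|$. In the next two theorems $q,E_0>0$ are arbitrary, and $C$ and $L_0$ depend only on $d,D,\tau,q,E_0$.

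\begin{thm}\label{thm1}
Assume (\ref{R}). Suppose that for some $|E|\le E_0$ and some $L\ge L_0$,
\begin{equation}\label{crit1}
\P\Big(|G_{\Lambda_L}(0,u;E)|\le e^{-C(\log L)^7}\Big)\ \ge\ L^{-q}
\qquad\text{for each }u\in\partial\Lambda_L .
\end{equation}
Then $E\in\Sloc$. Moreover, with $s=\tau/8$,
\begin{equation}\label{concl}
\E\,|G_\Omega(x,y;z)|^s\le C\,2^{-\dist_\Omega(x,y)/(2L+4)}
\end{equation}
for all $\Omega\subset\Z^d$, all $x,y\in\Omega$, and all non-real $z$ with $|z-E|\le L^{-C}$.

Conversely, if $E\in\Sloc$ then (\ref{crit1}) holds for all large $L$.
\end{thm}

Let $G^{\rm per}_L$ denote the Green function on the torus $(\Z/L\Z)^d$. There one small entry suffices, and its position may depend on the sample.

\begin{thm}\label{thm2}
Assume (\ref{R}). If for some $|E|\le E_0$ and some $L\ge L_0$
\begin{equation}\label{crit2}
\P\Big(\min_{x,y}|G^{\rm per}_L(x,y;E)|\le e^{-C(\log L)^7}\Big)\ \ge\ L^{-q},
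\end{equation}
then $E\in\Sloc$.
\end{thm}

Both criteria come from an estimate which uses neither geometry nor translation invariance. Call an operator $H=T+V$ on a finite or countable set of sites \emph{admissible} if:
\begin{enumerate}
\item[i.] the $V(x)$ are independent and satisfy (\ref{R});
\item[ii.] $T$ is a non-random Hermitian matrix with entries of modulus at most $D$;
\item[iii.] each row of $T$ has at most $D$ non-zero off-diagonal entries, and these have modulus at least $1/D$.
\end{enumerate}
Distinct sites $u,v$ are \emph{neighbors} if $T_{uv}\neq0$. A real energy can be absorbed in $T$ by increasing $D$.

\begin{thm}\label{thm3}
There is $C=C(D,\tau)$ with the following property. Let $H$ be admissible on a set $\Lambda$ of at most $N$ sites, $N\ge2$, and let $G=H^{-1}$. If $x,y\in\Lambda$ satisfy
\begin{equation}\label{hyp3}
\P\big(|G(x,y)|\ge 1/N\big)\ \ge\ 1/N ,
\end{equation}
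then
\begin{equation}\label{concl3}
\P\Big(|G(x,y)|\le e^{-C(\log N)^7}\Big)\ \le\ 1/N .
\end{equation}
\end{thm}

The gain in probability over \cite{ASFH} has a price: our threshold is quasi-polynomial instead of polynomial. Typical Green functions are expected to decay as a power at an Anderson transition \cite{EM}, so the best one could hope for is the exponent $1$ in place of $7$. We do not prove that, and we do not expect $7$ to be optimal.

The problem has a counterpart in critical first-passage percolation, where Chayes \cite{Ch} showed that passage times grow more slowly than any power. Our proof borrows two tools from that subject: adaptive revealing of the variables \cite{OSSS,DRT}, and the van den Berg--Kesten--Reimer inequality \cite{BK,Re}. Unlike connectivity in percolation, however, the size of $G(x,y)$ is not monotone in the potential, and there is no evident cluster to explore. The main new ingredient, Lemma~\ref{seal}, supplies a substitute. It is proved by a dimension count, somewhat in the spirit of those used for harmonic functions \cite{CM}.

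Section~\ref{proofs} contains the proofs, apart from two routine estimates placed in the appendices. Section~\ref{gen} treats other graphs. Section~\ref{impl} draws conclusions about mobility edges, eigenfunctions and localization lengths.

\section{Proofs of the theorems}\label{proofs}

\subsection{Notation and standard tools}

Constants $C,c$ may change from line to line. The projection onto $\ell^2(S)$ is $1_S$. We write $S^+$ for $S$ together with its neighbors, and $\partial S$ for the sites of $S$ having a neighbor outside $S$. We use three known results.

\medskip\noindent\emph{The a priori bound} \cite[Lemma B.1]{ASFH}. For admissible $H$, $0<\sigma<\tau$, finite $W$ and $z\in\mathbb C$,
\begin{equation}\label{apriori}
\E\big(|G_W(u,v;z)|^\sigma\ \big|\ V(w),\,w\ne u,v\big)\le C(\sigma,D,\tau).
\end{equation}
By Fatou's lemma this extends to infinite $W$ when $z\notin\R$. On at most $N$ sites, (\ref{R}) and (\ref{apriori}) give
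\begin{equation}\label{norms}
\P\big(\max\{\|H\|,\|H^{-1}\|\}\ge t\big)\le CN^3t^{-\tau/2}.
\end{equation}

\noindent\emph{Reimer's inequality} \cite{Re}, in the form proved for $\R^n$ in \cite{AGH}. A set $I$ of coordinates \emph{certifies} a Borel event $\mathcal B$ at $V$ if every $V'$ that agrees with $V$ on $I$ belongs to $\mathcal B$. For any completed product probability measure,
\begin{equation}\label{BKR}
\P(\text{$r$ disjoint sets each certify $\mathcal B$ at $V$})\le\P(\mathcal B)^r .
\end{equation}

\noindent\emph{Ky Fan's inequalities.} Let $\nu(X,t)$ be the number of singular values of the matrix $X$ that exceed $t$. It is additive over orthogonal direct sums, and
\begin{equation}\label{fan}
\begin{aligned}
\nu(X+X',t+t')&\le\nu(X,t)+\nu(X',t'),\\
\nu(YXY',\|Y\|\|Y'\|t)&\le\nu(X,t).
\end{aligned}
\end{equation}

Until the end of Section~\ref{explore} we work in the setting of Theorem~\ref{thm3}. The hypothesis (\ref{hyp3}) is preserved when $N$ increases, so we may assume that $N$ is large. Given $B\ge N$, to be chosen below as a power of $N$, set
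\begin{equation}\label{param}
k=\lceil4\log N\rceil,\qquad R=k(12k+1),\qquad \eps=B^{-3k^2},\qquad \eps'=\eps B^{-5}.
\end{equation}
We may assume $4\le k\le B/3$.

A potential $V\in\R^\Lambda$ is \emph{regular} if $H=T+V$ is invertible and $\|H\|,\|G\|\le B$. Two distinct sites $u,v$ form an \emph{$\eps$-link} of $V$ if they are neighbors or if $|G(u,v)|>\eps$. The least number of $\eps$-links in a path from a set $S$ to $w$ is denoted $\rho^\eps_V(S,w)$; it may be infinite. The same definitions apply with $\eps'$.

\subsection{Three deterministic lemmas}

The first lemma says that an almost block-tridiagonal matrix can be cut, at most levels, by a perturbation whose rank is small compared with its own.

\begin{lem}\label{cut}
Let $f:\Lambda\to\{0,1,\dots,\infty\}$ and $\chi_j=1_{\{f\le j\}}$. Suppose that $|M(u,v)|,|M(v,u)|\le\eps$ whenever $f(u)\le j$ and $f(v)\ge j+2$ for some integer $j$. Then for $t\ge N\eps$,
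\[
\sum_{j\ge0}\nu([\chi_j,M],3t)\le6\,\nu(M,t).
\]
\end{lem}

\begin{proof}
Obtain $M_0$ from $M$ by replacing the indicated entries by zero. Both $M-M_0$ and $[\chi_j,M-M_0]$ have entries of modulus at most $\eps$, and hence norm at most $t$. With $p_j=1_{\{f=j\}}$,
\[
[\chi_j,M_0]=p_jM_0p_{j+1}-p_{j+1}M_0p_j ,
\]
which is an orthogonal sum. Therefore
\[
\nu([\chi_j,M],3t)\le\nu(p_jM_0p_{j+1},2t)+\nu(p_{j+1}M_0p_j,2t).
\]
If $j$ runs over one residue class modulo $3$, then
\[
\Big(\sum_j p_j\Big)M_0\Big(\sum_j p_{j+1}\Big)=\bigoplus_j p_jM_0p_{j+1}.
\]
So the sum of $\nu(p_jM_0p_{j+1},2t)$ over the class is at most $\nu(M_0,2t)\le\nu(M,t)$. The same holds for the blocks $p_{j+1}M_0p_j$. Adding the six bounds proves the lemma.
\end{proof}

To measure how much a source in $S$ can affect the target site $y$, define
\begin{equation}\label{kappa}
\kappa(S;V)=\sup\{|\psi(y)|:\ \|\psi\|\le1,\ \supp H\psi\subset S\}.
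\end{equation}
This number lies in $[0,1]$, increases with $S$, and does not depend on the values of $V$ in $S$.

The next lemma concerns several potentials at once. It says that a source in $S$ is screened already within the \emph{intersection} of their link-neighborhoods of $S$, provided that the potentials agree there.

\begin{lem}\label{seal}
Let $V_1,\dots,V_k$ be regular, let $S\subset\Lambda$ be non-empty, and put
\[
F_r=\{w:\ \rho^\eps_{V_i}(S,w)\le r\ \text{ for all } i\}.
\]
Suppose that the $V_i$ coincide on $F_R$ and that $y\notin F_R$. Then every regular $V$ which coincides with them on $F_R$ satisfies
\begin{equation}\label{sealed}
\kappa(S;V)\le B^{-1}\kappa(F_{R+1};V).
\end{equation}
\end{lem}

\begin{proof}
Write $H_i=T+V_i$, $G_i=H_i^{-1}$ and $f_i=\rho^\eps_{V_i}(S,\cdot)$. Note that $F_0=S$ and $F_r^+\subset F_{r+1}$. The space
\[
\mathcal W=\{\psi:\ H_i\psi=0\text{ on }F_R\}
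\]
does not depend on $i$, and for each $i$ it is the range of $G_i1_{F_R^c}$. Let $\Pi$ be the orthogonal projection onto $\mathcal W$, and let $K=12k$. We claim that
\begin{equation}\label{halve}
\nu(1_{F_r}\Pi,\,B^{2k+3}t)\le\tfrac12\,\nu(1_{F_{r+K+1}}\Pi,\,t)
\end{equation}
whenever $t\ge N\eps$ and $0\le r\le R-K-1$. To prove this, put $F=F_{r+K+1}$ and $X=1_F\Pi$.

\smallskip\noindent\emph{Step 1: one cut.}
Let $M_i=1_FG_i1_{F_R^c}$. Then
\[
M_i=XG_i1_{F_R^c},\qquad X=M_iH_i\Pi .
\]
The first identity gives $\nu(M_i,Bt)\le\nu(X,t)$. Lemma~\ref{cut} applies to $M_i$ and $f_i$. Hence there is $j_i\in\{r,\dots,r+K-1\}$ such that $P_i=1_{\{f_i\le j_i\}}$ satisfies
\[
\nu([P_i,M_i],3Bt)\le\frac6K\,\nu(X,t)=\frac1{2k}\,\nu(X,t).
\]
By the two identities,
\[
P_iX=XY_i+Z_i,\qquad Y_i=G_i1_{F_R^c}P_iH_i\Pi,\qquad Z_i=[P_i,M_i]H_i\Pi .
\]
Here $\|Y_i\|\le B^2$ and $\nu(Z_i,3B^2t)\le\nu(X,t)/(2k)$.

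\smallskip\noindent\emph{Step 2: all the cuts.}
Let $P=P_1\cdots P_k$. Moving the factors past $X$ one at a time, we get
\[
PX=XY_1\cdots Y_k+Z,\qquad Z=\sum_{i=1}^kP_1\cdots P_{i-1}\,Z_i\,Y_{i+1}\cdots Y_k .
\]
By (\ref{fan}), $\nu(Z,3kB^{2k}t)\le\frac12\nu(X,t)$.

\smallskip\noindent\emph{Step 3: using the equation.}
The operator $P$ is the indicator of a set lying between $F_r$ and $F_{r+K-1}$. Thus $H_1PX=1_{F'}H_1PX$, where $F'=F_{r+K}$. On the other hand $(F')^+\subset F\subset F_R$, so $1_{F'}H_1X=1_{F'}H_1\Pi=0$. It follows that $H_1PX=1_{F'}H_1Z$, and therefore
\[
1_{F_r}\Pi=1_{F_r}PX=1_{F_r}G_11_{F'}H_1Z .
\]
The factor in front of $Z$ has norm at most $B^2$. Since $3k\le B$, this proves (\ref{halve}).

\smallskip\noindent\emph{Step 4: iteration.}
Start from $\nu(1_{F_R}\Pi,N\eps)\le N<2^k$ and apply (\ref{halve}) $k$ times. As $R=k(K+1)$, we arrive at $F_0=S$ with no singular value above the threshold. Hence
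\begin{equation}\label{small}
\|\Pi1_S\|=\|1_S\Pi\|\le B^{(2k+3)k}N\eps\le B^{-3},
\end{equation}
where we used $k\ge4$.

Now let $H=T+V$. Let $\|\psi\|\le1$, and suppose that $\xi=H\psi$ is supported in $S$. Since $\mathcal W^\perp=H\ell^2(F_R)$, we can write $\xi=H\phi+\Pi\xi$ with $\phi$ supported in $F_R$. The vector $\psi'=\psi-\phi=G\Pi\xi$ has norm at most $B^{-1}$, by (\ref{small}). It satisfies $\psi'(y)=\psi(y)$, and $H\psi'=\xi-H\phi$ is supported in $F_{R+1}$. This proves (\ref{sealed}).
\end{proof}

The third lemma provides the disjoint certificates needed in (\ref{BKR}). Define the event
\begin{equation}\label{event}
\mathcal A(S,w)=\{V\text{ is regular and }\rho^\eps_V(S,w)\le R+1\}.
\end{equation}

\begin{lem}\label{barrier}
If $V$ is regular and $\rho^{\eps'}_V(S,w)\ge r(2R+4)$, then there are $r$ disjoint sets each of which certifies $\mathcal A(S,w)^c$ at $V$.
\end{lem}

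\begin{proof}
Let $f=\rho^{\eps'}_V(S,\cdot)$. Suppose first that $V'$ is regular and agrees with $V$ on $I=\{j-1\le f\le j+2\}$. We show that an $\eps$-link of $V'$ with one end in $\{f\le j\}$ has its other end in $\{f\le j+2\}$.

Write $H'=T+V'$ and $G'=(H')^{-1}$. Let $\chi=1_{\{f\le j\}}$ and $Q=[\chi,H]=[\chi,H']$. Then $\|Q\|\le B$, and the non-zero rows of $Q$ lie in $\{j\le f\le j+1\}$. Hence $\|1_{I^c}GQ\|\le N\eps'B$. Since $H'1_I=H1_I$,
\[
H'(\chi+1_IGQ)=\chi H'-H1_{I^c}GQ .
\]
Multiplying on both sides by $G'$ gives
\[
(\chi+1_IGQ)G'=G'\chi-G'H1_{I^c}GQG' .
\]
If $f(u)\le j$ and $f(v)\ge j+3$, the $(v,u)$ entry of the left side vanishes. Therefore $|G'(v,u)|\le NB^4\eps'\le\eps$. Such sites are not neighbors either, so they do not form an $\eps$-link of $V'$.

Now consider the disjoint slabs $\{a\le f<a+2R+4\}$, where $a=i(2R+4)$ and $0\le i<r$. Let $V'$ agree with $V$ on one of them. If $V'$ is not regular, it lies in $\mathcal A(S,w)^c$. If it is regular, apply the above with $j=a+1,a+3,\dots,a+2R+1$. A path of at most $R+1$ $\eps$-links of $V'$ that starts in $S$ must then end in $\{f\le a+2R+3\}$. This set does not contain $w$, so again $V'\in\mathcal A(S,w)^c$.
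\end{proof}

\subsection{The exploration}\label{explore}

We shall show that $x$ and $y$ are joined by a short path of links. The following fact, proved in Appendix~\ref{appA}, converts such a path into a lower bound.

\begin{lem}\label{chain}
There is $c=c(D,\tau)$ such that, with probability at least $1-N^{-2}$,
\begin{align}
|G(u,v)|&\ge N^{-c}\,|G(u,w)|\,|G(w,v)|&&\text{for all }u,v,w,\label{trans}\\
|G(u,v)|&\ge N^{-c}&&\text{whenever $u,v$ are equal or neighbors.}\label{edge}
\end{align}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm3}]
For a fixed set $S$ let $m(S)=\E\,\kappa(S;V)$. This is a non-random increasing set function, bounded by $1$. By (\ref{norms}) we can choose $a=a(D,\tau)\ge3$ with $\P(\|G\|\ge N^{a-3})\le1/(2N)$. Since $\kappa(\{x\};V)\ge|G(y,x)|/\|G\|$, the hypothesis (\ref{hyp3}) gives
\begin{equation}\label{start}
m(\{x\})\ge N^{-a}.
\end{equation}
Put $\delta=N^{-a}/4$. Choose $B=N^b$, with $b=b(D,\tau)\ge1$, so that
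\begin{equation}\label{irr}
\P(V\text{ is not regular})\le\delta N^{-2}.
\end{equation}

\smallskip\noindent\emph{The procedure.}
We reveal the potential one site at a time, beginning with $x$. Let $U_n$ be the set of the first $n$ sites revealed. Let $\P_n$ and $\E_n$ denote probability and expectation conditioned on what has been revealed. Each site will be chosen using only the values seen before it. Thus under $\P_n$ the hidden variables are independent and have their original laws.

The procedure runs in rounds. Let $S$ be the revealed set at the start of the current round; for the first round $S=\{x\}$. At time $n$, apply the first of these rules that is applicable.
\begin{enumerate}
\item If $y\in U_n$, or if $\P_n(V\text{ is not regular})>\delta$, \emph{stop} for good.
\item If some $w\notin U_n$ has $\P_n(\mathcal A(S,w))\ge1/2$, reveal the first such $w$ in a fixed ordering of $\Lambda$.
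\item Otherwise the round is \emph{complete}, and a new one starts with $S=U_n$.
\end{enumerate}

\smallskip\noindent\emph{Step 1: a complete round screens its source.}
Suppose that the round is complete at time $n$. Every $w\notin U_n$ then satisfies
\[
\P_n\big(V\text{ is regular and }\rho^\eps_V(S,w)>R+1\big)\ge\tfrac12-\delta\ge\tfrac14 .
\]
Draw $V_1,\dots,V_k$ independently from $\P_n$ conditioned on regularity. The probability that $F_{R+1}$ contains a hidden site is at most $N(3/4)^k<1$. So there are regular $V_1,\dots,V_k$, all taking the revealed values on $U_n$, with $F_{R+1}\subset U_n$. Lemma~\ref{seal} gives $\kappa(S;V)\le B^{-1}\kappa(U_n;V)$ for every regular $V$ with the revealed values. Consequently
\begin{equation}\label{end}
\E_n\,\kappa(S;V)\le B^{-1}m(U_n)+\delta .
\end{equation}

\smallskip\noindent\emph{Step 2: there are few rounds.}
Condition on the history at the start of a round. From then on $\mathcal M_n=\E_n\,\kappa(S;V)$ is a martingale. Since $\kappa(U;V)$ does not depend on $V|_U$, it starts at $m(S)$, and
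\[
\mathcal M_n\le\E_n\,\kappa(U_n;V)=m(U_n).
\]
Let $n_*$ be the first time in this round at which rule 1 or rule 3 applies, or at which rule 2 selects a site $w$ with $m(U_n\cup\{w\})\ge2m(S)$. This is a bounded stopping time, because $w$ is selected before $V(w)$ is seen. By its definition $m(U_{n_*})<2m(S)$, so $\mathcal M_{n_*}\le2m(S)$.

Let $\mathcal E$ be the event that the round is complete at time $n_*$. On $\mathcal E$, (\ref{start}) and (\ref{end}) give $\mathcal M_{n_*}\le m(S)/2$. Optional stopping yields
\[
m(S)\le\tfrac12m(S)+2m(S)\,\P(\mathcal E^c\mid\text{history}).
\]
So, with conditional probability at least $1/4$, either the procedure stops during this round or the value of $m$ at least doubles.

Let $S_j$ be the revealed set at the start of round $j$. Put $\zeta_j=1/m(S_j)$ if that round starts, and $\zeta_j=0$ otherwise. We have shown that $\E\,\zeta_{j+1}\le\frac78\E\,\zeta_j$. Also $\zeta_1\le N^a$, and $\zeta_j\ge1$ if round $j$ starts. Thus, for a suitable integer $J\le C\log N$,
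\begin{equation}\label{rounds}
\P(\text{more than $J$ rounds start})\le(7/8)^JN^a\le N^{-2}.
\end{equation}

\smallskip\noindent\emph{Step 3: revealed sites are close to the source.}
Suppose that rule 2 selects $w$ at time $n$, so that $\P_n(\mathcal A(S,w)^c)\le1/2$. Apply Lemma~\ref{barrier} with $r=2k$, intersect the certifying sets with $\Lambda\setminus U_n$, and use (\ref{BKR}) for the hidden variables. With $R'=2k(2R+4)$ this gives
\begin{equation}\label{close}
\P_n\big(V\text{ is regular and }\rho^{\eps'}_V(S,w)\ge R'\big)\le2^{-2k}\le N^{-3}.
\end{equation}
At most $N$ sites are selected. So, outside an event of probability $N^{-2}$, the event in (\ref{close}) occurs for none of them.

\smallskip\noindent\emph{Conclusion.}
By (\ref{irr}) and Doob's maximal inequality, the probability that $\P_n(V\text{ is not regular})$ ever exceeds $\delta$ is at most $N^{-2}$. Hence all of the following hold with probability at least $1-5N^{-2}\ge1-1/N$:
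\begin{itemize}
\item $V$ is regular, and (\ref{trans}) and (\ref{edge}) are valid;
\item the procedure stops within $J$ rounds, with $y$ revealed;
\item each site revealed in round $j$ is within $R'$ $\eps'$-links of $S_j$.
\end{itemize}
On this event $x$ and $y$ are joined by at most $JR'\le C(\log N)^4$ $\eps'$-links of $V$. Across each of them $|G|\ge\min\{\eps',N^{-c}\}\ge e^{-C(\log N)^3}$. Repeated use of (\ref{trans}) gives $|G(x,y)|>e^{-C(\log N)^7}$, after enlarging $C$. If $x=y$, (\ref{edge}) applies directly.
\end{proof}

\subsection{Derivation of the criteria}

We need a version of the mean-value criterion \cite[Theorem 1.2]{ASFH} that does not assume decoupling. It is proved in Appendix~\ref{appB} by resampling, a device used for this purpose in \cite{AENSS}.

Let $H$ be admissible on a countable metric space in which neighbors are at distance at most $1$. Let $\Lambda(x)$ be the closed ball of radius $L$ about $x$. Suppose that $|\Lambda(x)|\le M$ for all $x$, where $M\ge2$.

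\begin{prop}\label{mean}
There is $p_0=p_0(D,\tau,E_0)\ge1$ with the following property. Suppose that $|E|\le E_0$ and that, for some $N\ge M^{p_0}$,
\begin{equation}\label{meanhyp}
\P\big(|G_{\Lambda(x)}(x,u;E)|\ge1/N\big)<1/N
\qquad\text{for all $x$ and all }u\in\partial\Lambda(x).
\end{equation}
Then (\ref{concl}) holds for all non-real $z$ with $|z-E|\le M^{-p_0}$, and (\ref{FM}) holds, in the given metric, in a neighborhood of $E$.
\end{prop}

We also use an elementary identity. If $0\in\Lambda$ and $(H-z)\psi=\delta_0$ on $\Lambda$, then for $u\in\Lambda$
\begin{equation}\label{green}
G_\Lambda(u,0;z)=\psi(u)+\sum_{v\in\Lambda,\ v'\notin\Lambda}G_\Lambda(u,v;z)\,T_{vv'}\,\psi(v').
\end{equation}
In particular, for $u\in\partial\Lambda_L$,
\begin{equation}\label{shell}
|G_{\Lambda_L}(u,0;z)|\le CL^d\big(1+\|G_{\Lambda_L}(z)\|\big)\max_{L\le|v|\le L+1}|\psi(v)| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
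Take $M=(2L+1)^d$ and $N=M^{p_0+q}$. Then $1/N<L^{-q}$, and $\log N$ is at most a constant times $\log L$. If the constant in (\ref{crit1}) is large enough, then (\ref{concl3}) fails for each entry $G_{\Lambda_L}(0,u;E)$ with $u\in\partial\Lambda_L$. By Theorem~\ref{thm3}, (\ref{hyp3}) fails as well. By translation invariance this is (\ref{meanhyp}), and Proposition~\ref{mean} gives the first assertion.

For the converse, use (\ref{green}) with $\psi=G(\cdot,0;E+i\eta)$. Take a sufficiently small fractional moment, and apply the Cauchy--Schwarz inequality together with (\ref{FM}) and (\ref{apriori}). Letting $\eta\to0$, we see from Fatou's lemma that this moment of $G_{\Lambda_L}(0,u;E)$ is exponentially small in $L$, uniformly in $u\in\partial\Lambda_L$. By Markov's inequality the probabilities in (\ref{crit1}) tend to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Suppose that $E\notin\Sloc$. Let $1\le r\le L/4$ and $N_1=L^{dp_0}$. By Proposition~\ref{mean}, some $u\in\partial\Lambda_r$ satisfies
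\[
\P\big(|G_{\Lambda_r}(0,u;E)|\ge1/N_1\big)\ge1/N_1 .
\]
By (\ref{norms}), $\|G_{\Lambda_r}(E)\|\le L^C$ outside an event of probability $1/(2N_1)$. Regard $\Lambda_{r+1}$ as part of the torus, and apply (\ref{shell}) to $\psi=G^{\rm per}_L(\cdot,0;E)$. By the pigeonhole principle there is a non-random $v_r$, with $|v_r|\in\{r,r+1\}$, such that
\[
\P\big(|G^{\rm per}_L(0,v_r;E)|\ge1/N\big)\ge1/N .
\]
Here $N=L^p$, and $p$ is any sufficiently large constant, independent of $r$.

By symmetry the same holds for every pair $(w,w+v)$ in which $v$ is obtained from some $v_r$ by permuting and reflecting coordinates. Call these pairs, together with all pairs of neighbors, \emph{steps}. Apply Theorem~\ref{thm3} and Lemma~\ref{chain}. Outside an event of probability $L^{2d}/N+N^{-2}$, we have (\ref{trans}), (\ref{edge}), and $|G^{\rm per}_L|\ge e^{-C(\log L)^7}$ across every step. We choose $p$ so that this probability is less than $L^{-q}$.

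Each vector $\pm2|v_r|e_i$ is a sum of two images of $v_r$. Taking $r=\lfloor|n|/2\rfloor$, we see that a displacement $ne_i$ with $|n|\le L/2$ takes at most four steps. So any two sites are joined by at most $4d$ steps. Now (\ref{trans}) bounds every entry from below, and (\ref{crit2}) fails if its constant is large enough.
\end{proof}

\section{Generalizations}\label{gen}

Admissible operators may contain a fixed magnetic field, a bounded background potential, and site-dependent distributions. They may also live on any graph of bounded degree. In the setting of Proposition~\ref{mean} the criterion reads as follows.

\begin{thm}\label{thm4}
There is $C=C(D,\tau,E_0)$ such that, if $|E|\le E_0$ and
\begin{equation}\label{crit4}
\P\Big(|G_{\Lambda(x)}(x,u;E)|\le e^{-C(\log M)^7}\Big)\ge1/M
\end{equation}
for all $x$ and all $u\in\partial\Lambda(x)$, then the conclusions of Proposition~\ref{mean} hold.

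Conversely, suppose that the volume bound satisfies $M(L)\ge 2$ and $\log M(L)=o(L^{1/7})$. Then (\ref{FM}) at $E$ implies (\ref{crit4}) for all large $L$.
\end{thm}

\begin{proof}
Theorem~\ref{thm3}, applied in each ball with $N=M^{p_0+1}$, turns (\ref{crit4}) into (\ref{meanhyp}). For the converse, the argument used for Theorem~\ref{thm1} bounds a small fractional moment of $G_{\Lambda(x)}(x,u;E)$ by $CMe^{-cL}$. Markov's inequality finishes the proof, since $(\log M)^7=o(L)$.
\end{proof}

\section{Some consequences}\label{impl}

We return to the operator (\ref{H}), and continue to assume (\ref{R}).

\subsection{Almost sure lower bounds at mobility edges}

In \cite[Section 4.b]{ASFH} the fractional moments at a mobility edge are bounded below by a power of the distance. Such a bound could be produced by a polynomially small fraction of the samples. The next bound holds in almost every sample. It applies in particular at the boundary points of $\Sloc$.

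\begin{thm}\label{as}
Let $E\notin\Sloc$ and $|E|\le E_0$. Almost surely, for all large $L$, every solution of $(H-E)\psi=\delta_0$ satisfies
\begin{equation}\label{lower}
\max_{L\le|x|\le L+1}|\psi(x)|\ \ge\ e^{-C(\log L)^7},
\end{equation}
where $C=C(d,D,\tau,E_0)$. This includes $\psi=G(\cdot,0;E+i0)$ whenever that limit exists.
\end{thm}

\begin{proof}
By Theorem~\ref{thm1}, condition (\ref{crit1}) with $q=2$ fails for every $L\ge L_0$. Together with (\ref{norms}) and the Borel--Cantelli lemma, this shows that almost surely, for all large $L$,
\begin{equation}\label{good}
\max_{u\in\partial\Lambda_L}|G_{\Lambda_L}(0,u;E)|>e^{-C(\log L)^7},
\qquad \|G_{\Lambda_L}(E)\|\le L^C .
\end{equation}
Now apply (\ref{shell}).
\end{proof}

On the torus Theorem~\ref{thm2} gives more. At such an energy, with probability at least $1-L^{-q}$, \emph{all} entries of $G_L^{\rm per}$ exceed $e^{-C(\log L)^7}$.

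\subsection{Decay of eigenfunctions}

For general operators, even exponential decay of all eigenfunctions does not imply dynamical localization \cite{DJLS}. For the present model, much slower decay of one eigenfunction already places its eigenvalue in $\Sloc$.

\begin{thm}\label{eig}
Suppose also that the distribution of $V(0)$ is absolutely continuous. Almost surely, every eigenfunction $\varphi\in\ell^2(\Z^d)$ with eigenvalue in $[-E_0,E_0]\setminus\Sloc$ satisfies
\[
\sup_{|x|\ge L}|\varphi(x)|\ge e^{-C(\log L)^7}\qquad\text{for all large }L .
\]
\end{thm}

\begin{proof}
By translation invariance it suffices to treat eigenfunctions with $\varphi(0)\ne0$. Let $\mathcal Z(V)$ be the set of $E\in[-E_0,E_0]\setminus\Sloc$ at which (\ref{good}) fails for infinitely many $L$. By the preceding proof and Fubini's theorem, $\mathcal Z(V)$ almost surely has Lebesgue measure zero.

Let $H'$ be obtained from $H$ by replacing $V(0)$ with an independent copy $V'(0)$. By spectral averaging \cite{SW}, the spectral measure of $\delta_0$ for $H+v1_{\{0\}}$ gives no weight to a fixed Lebesgue null set, for almost every $v$. So almost surely $H'$ has no eigenfunction with $\varphi(0)\ne0$ and eigenvalue in $\mathcal Z(V)$.

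If $H'\varphi=E\varphi$ and $\varphi(0)\neq0$, then
\[
(H-E)\varphi=(V(0)-V'(0))\,\varphi(0)\,\delta_0 ,
\]
and almost surely $V(0)\ne V'(0)$. For the eigenvalues in question, (\ref{good}) and (\ref{shell}) therefore give (\ref{lower}) for a multiple of $\varphi$. The multiple is absorbed by enlarging $C$. Since $H'$ has the same law as $H$, the theorem follows.
\end{proof}

\subsection{Typical and mean localization lengths}

The rate in (\ref{concl}) is explicit. It shows that rare samples can increase the localization length by at most a power of its logarithm, in the following finite-volume sense.

\begin{thm}\label{length}
There are $C',c>0$, depending only on $d,D,\tau,E_0$, with the following property. Let $|E|\le E_0$, $\xi\ge2$ and $L=\lceil C'\xi(\log\xi)^7\rceil$. Suppose that
\[
\P\big(|G_{\Lambda_L}(0,u;E)|\le e^{-L/\xi}\big)\ge\tfrac12
\qquad\text{for each }u\in\partial\Lambda_L .
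\]
Then
\[
\limsup_{\eta\to0}\ \E\,|G(x,y;E+i\eta)|^{\tau/8}
\le C'\exp\Big(-\frac{c\,|x-y|}{\xi(\log\xi)^7}\Big).
\]
\end{thm}

\begin{proof}
If $C'$ is large, then $L\ge L_0$ and $L/\xi\ge C(\log L)^7$ for every $\xi\ge2$. Apply Theorem~\ref{thm1} with $q=1$ and $\Omega=\Z^d$.
\end{proof}

\appendix

\section{Two elementary lower bounds}\label{appA}

\begin{proof}[Proof of Lemma~\ref{chain}]
Let $t\ge2$. We show that for each fixed choice of sites the inequalities hold with a fixed power of $1/t$ in place of $N^{-c}$, outside an event of probability $Ct^{-\tau/2}$. The lemma then follows from a union bound, with $t$ a large power of $N$. Since the distributions have no atoms, all principal submatrices of $H$ are almost surely invertible.

Fix $w$ and let $G^w=G_{\Lambda\setminus\{w\}}$. By the Schur complement formula,
\[
g:=\frac1{G(w,w)}=V(w)+T_{ww}-\sum_{u,v\ne w}T_{wu}G^w(u,v)T_{vw}.
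\]
The sum has at most $D^2$ terms. So (\ref{R}) and (\ref{apriori}) give
\begin{equation}\label{g}
\P(|g|\ge t)+\P(|g|\le1/t)\le Ct^{-\tau/2}.
\end{equation}
The same holds with $\Lambda$ replaced by any subset containing $w$. This proves (\ref{edge}) for $u=v$, and (\ref{trans}) for $w\in\{u,v\}$.

For $u,v\ne w$ the same formula gives
\[
G(u,w)=\alpha/g,\qquad G(w,v)=\beta/g,\qquad G(u,v)=G^w(u,v)+\alpha\beta/g,
\]
where $\alpha,\beta$ do not depend on $V(w)$. There is nothing to prove if $\alpha\beta=0$. Otherwise
\[
\frac{G(u,v)}{G(u,w)G(w,v)}=g(1+\gamma g),\qquad \gamma=\frac{G^w(u,v)}{\alpha\beta}.
\]
If $|g|\le t$ and $|1+\gamma g|\le t^{-2}$, then $|\gamma|\ge1/(2t)$ and $|g+1/\gamma|\le2/t$. Given the other potentials, the last inequality has probability at most $D(2/t)^\tau$. Together with (\ref{g}), this proves (\ref{trans}) with the factor $t^{-3}$.

Finally let $u,v$ be neighbors. Let $W$ be the set of neighbors of $u$ other than $v$, and let $\Lambda'=\Lambda\setminus(W\cup\{u,v\})$. By Cramer's rule, $G(u,v)=\pm p/\det H$, where $p$ is the minor of $H$ with row $v$ and column $u$ removed. The polynomial $p$ is affine in each $V(w)$, $w\in W$. The coefficient of $\prod_{w\in W}V(w)$ is the corresponding minor of $H_{\Lambda\setminus W}$. In that minor the only non-zero entry of row $u$ is $T_{uv}$, so the coefficient equals $\pm T_{uv}\det H_{\Lambda'}$.

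For an affine function with $\alpha\ne0$, (\ref{R}) gives $\P(|\alpha V(w)+\beta|<|\alpha|/t)\le Dt^{-\tau}$. Applying this to the variables in $W$ one after another, we find that
\[
|p|\ge t^{-|W|}\,|T_{uv}\det H_{\Lambda'}|
\]
outside an event of probability $|W|Dt^{-\tau}$. On the other hand, $\det H/\det H_{\Lambda'}$ is a product of $|W|+2$ factors of the type $g$. By (\ref{g}) its modulus is at most $t^{|W|+2}$, outside an event of probability $Ct^{-\tau/2}$. Since $|W|+1\le D$, we obtain $|G(u,v)|\ge D^{-1}t^{-2D}$.
\end{proof}

\section{The mean-value criterion}\label{appB}

\begin{proof}[Proof of Proposition~\ref{mean}]
Let $s=\tau/8$, and let $z$ be non-real with $|z-E|\le1$. Put $\Lambda=\Lambda(x)$, and suppose that $\Lambda^+\subset\Omega$ and $y\in\Omega\setminus\Lambda^+$. Obtain $\widetilde V$ from $V$ by independently resampling the values in $\Lambda^+$, and let $\widetilde G_\Omega$ be its Green function. Suppressing $z$, we have the resolvent identities
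\begin{align*}
G_\Omega(x,y)&=-\sum_{u\in\Lambda,\ u'\notin\Lambda}G_\Lambda(x,u)\,T_{uu'}\,G_\Omega(u',y),\\
G_\Omega(u',y)&=\widetilde G_\Omega(u',y)+\sum_{w\in\Lambda^+}G_\Omega(u',w)\big(\widetilde V(w)-V(w)\big)\widetilde G_\Omega(w,y).
\end{align*}
We use $|\widetilde V(w)-V(w)|\le(1+|V(w)|)(1+|\widetilde V(w)|)$. Since $w\ne y$, the equation satisfied by $\widetilde G_\Omega(\cdot,y)$ at $w$ gives
\[
(1+|\widetilde V(w)|)\,|\widetilde G_\Omega(w,y)|\le C\sum_{w'\in\{w\}^+\cap\Omega}|\widetilde G_\Omega(w',y)| .
\]

Condition on $\widetilde V$, which is independent of $V|_{\Lambda^+}$. Both $u'$ and $w$ lie in $\Lambda^+$. So H\"older's inequality, (\ref{R}) and (\ref{apriori}) give
\[
\E\Big(|G_\Lambda(x,u)|^s\,|G_\Omega(u',w)|^s\,(1+|V(w)|)^s\ \Big|\ \widetilde V\Big)
\le C\big(\E\,|G_\Lambda(x,u)|^{3s}\big)^{1/3}.
\]
There are at most $CM^2$ terms, and $\widetilde G_\Omega$ has the same law as $G_\Omega$. Therefore
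\begin{equation}\label{step}
\E\,|G_\Omega(x,y;z)|^s\le CM^2\,\theta(z)^{1/3}\max_{w\in\Omega,\ \dist(x,w)\le L+2}\E\,|G_\Omega(w,y;z)|^s,
\end{equation}
where $\theta(z)=\sup_x\max_{u\in\partial\Lambda(x)}\E\,|G_{\Lambda(x)}(x,u;z)|^{3s}$.

We have $6s<\tau$. Thus (\ref{meanhyp}), (\ref{apriori}) and the Cauchy--Schwarz inequality give $\theta(E)\le N^{-3s}+CN^{-1/2}$. In the same way, the identity $G_\Lambda(z)-G_\Lambda(E)=(z-E)G_\Lambda(z)G_\Lambda(E)$ gives
\[
\theta(z)\le\theta(E)+CM|z-E|^{3s}.
\]
If $p_0$ is large, the prefactor in (\ref{step}) is therefore at most $1/2$ for $|z-E|\le M^{-p_0}$.

Let $\ell=\min\{\dist(x,y),\dist(x,\Omega^c)\}$. We can iterate (\ref{step}) $\lfloor\ell/(L+2)\rfloor$ times and then use (\ref{apriori}). Since $|G_\Omega(x,y;z)|=|G_\Omega(y,x;\bar z)|$, we may exchange $x$ and $y$ if necessary so that $\ell\ge\frac12\dist_\Omega(x,y)$. This proves (\ref{concl}). For $|\operatorname{Im}z|\ge\frac12M^{-p_0}$, uniform exponential decay follows from the Combes--Thomas estimate \cite{CT}. The two bounds together give (\ref{FM}) in a neighborhood of $E$.
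\end{proof}

\end{document}
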